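\documentclass[journal,10pt]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{proposition}[Theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{A Short Proof of Average Case Multichannel Sparse Recovery by Convex Relaxation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we revisit the theorem of Eldar and Rauhut that mixed $\ell_{2,1}$-minimization recovers a random jointly sparse signal, except with a probability that is exponentially small in the number of channels. The original proof rests on the sharp Khintchine inequality of K\"onig and Kwapie\'n for random vectors on a sphere. We give a short, self-contained proof with the same hypotheses and the same exponent, for all four real and complex signal models. It uses no moment estimates. Averaging over the sign of one row turns the relevant exponential into a hyperbolic cosine, which is visibly convex in the squared length of that row. Jensen's inequality then reduces the theorem to a Gaussian integral. The same step also yields a stronger form of the second average-case theorem of Eldar and Rauhut.
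\end{abstract}

\section{Introduction}

Compressed sensing \cite{CRT06,Do06} is concerned with finding a sparse vector from fewer linear measurements than it has entries. In the multichannel version of the problem, $L$ vectors of length $N$ share a support $S$ and are observed through one matrix $A$. A standard decoder arranges the unknowns as the columns of a matrix and minimizes the sum of the Euclidean norms of its rows \cite{CH06,Tr06}. Guarantees for this $\ell_{2,1}$ program that hold for every signal cannot improve with $L$, because all the channels may coincide.

The benefit of several channels appears once the signal is random. This was shown for greedy algorithms in \cite{GRSV08}, and for $\ell_{2,1}$-minimization by Eldar and Rauhut \cite{ER10}, who extended a single channel result of Tropp \cite{Tr08}. Their main theorem assumes that $\|A_S^\dagger a_\ell\|_2\le\alpha<1$ for every column $a_\ell$ outside $S$. It bounds the failure probability by
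\[
N\exp\Big(-\frac L2\big(\alpha^{-2}-\log(\alpha^{-2})-1\big)\Big),
\]
with $L$ in place of $L/2$ for complex signals. The analysis was later extended to fusion frames \cite{BKR11} and to channel-dependent matrices \cite{HB12}, with probability bounds of a different form.

The difficulty lies in a tail bound for weighted sums of independent vectors that are uniform on a sphere. In \cite{ER10}, and again in \cite[Proposition 5.4]{KR20}, this bound is derived from the Khintchine inequality with optimal constants \cite{KK01}. That inequality is proved in \cite{KK01,BC02} by applying Jensen's inequality to the squared length of a Gaussian vector. The scalar form of the method is found in \cite{Ea70,Pi94}. The substantial part of those proofs is to establish the convexity that Jensen's inequality requires.

In the present paper we borrow this use of Jensen's inequality, but apply it to the exponential of the squared norm. For that function the convexity is read off from a one-line identity. The Khintchine inequality, the analysis behind it, and the summation of the moments are then all unnecessary. The resulting comparison, Lemma~\ref{lem:main}, also follows from a general theorem of Pinelis \cite{Pi94}, so our contribution is the short proof and not the inequality. Apart from the inequalities of Cauchy--Schwarz, Jensen and Markov, we use only basic properties of a standard Gaussian vector.

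The paper proceeds as follows. Section~\ref{sec:problem} fixes the problem and the signal models. The proof occupies Section~\ref{sec:cond}, which is deterministic, and Section~\ref{sec:avg}. In Section~\ref{sec:compare} we compare it with other routes to the theorem. The Appendix treats the second recovery theorem of \cite{ER10} and is not needed for the main result.

Throughout, $a_\ell$ is the $\ell$th column of $A$ and $X^j$ is the $j$th row of $X$. We write $A_S$ and $X^S$ for the columns and rows indexed by $S$, and $A^*$ for the conjugate transpose. The symbol $\|\cdot\|_2$ stands for the Euclidean norm of a vector and the spectral norm of a matrix. On $\C^m$ we use the \emph{real} inner product $\langle x,y\rangle=\Re\sum_i x_i\overline{y_i}$.

\section{Multichannel Recovery}
\label{sec:problem}

\subsection{Problem Formulation}

Let $A\in\C^{n\times N}$, and let $X\in\C^{N\times L}$ vanish outside a set $S$ of $k$ rows. Given $Y=AX$, we solve
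\begin{equation}\label{eq:prog}
\min_{X'\in\C^{N\times L}}\|X'\|_{2,1}=\sum_{j=1}^N\|X'^j\|_2
\quad\text{s.t.}\quad AX'=Y .
\end{equation}
We say that \eqref{eq:prog} \emph{recovers} $X$ if $X$ is its unique minimizer. As in \cite{ER10}, the matrix $A_S$ has full column rank, and $A_S^\dagger=(A_S^*A_S)^{-1}A_S^*$. We number the indices so that $S=\{1,\dots,k\}$, and abbreviate
\[
b_\ell=A_S^\dagger a_\ell\in\C^k,\qquad \ell\notin S .
\]

\subsection{Signal Models}

The random signals of \cite{ER10} have the form
\begin{equation}\label{eq:model}
X^S=\Sigma\Phi ,
\end{equation}
where $\Sigma$ is a diagonal matrix with positive, possibly random, diagonal entries. The $k$ rows of $\Phi$ are independent and lie in $\R^L$ or in $\C^L$. We identify this space with $\R^d$, so that
\[
d=L\ \text{ (real models)},\qquad d=2L\ \text{ (complex models)}.
\]
In the two \emph{Gaussian} models each row is a standard Gaussian vector of $\R^d$. In the two \emph{spherical} models it is uniform on the unit sphere of $\R^d$.

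\section{A Deterministic Recovery Condition}
\label{sec:cond}

We begin with the sufficient condition of \cite[Corollary 3.3]{ER10}, which for $L=1$ is due to Fuchs \cite{Fu04} and Tropp \cite{Tr05}. The usual subgradient argument proves it directly.

\begin{proposition}\label{prop:cond}
Let $X$ have support $S$, and let $Z$ be the $k\times L$ matrix with rows $Z^j=X^j/\|X^j\|_2$. If $\|b_\ell^*Z\|_2<1$ for all $\ell\notin S$, then \eqref{eq:prog} recovers $X$.
\end{proposition}

\begin{IEEEproof}
Let $AV=0$ with $V\ne0$. Multiplying by $A_S^\dagger$ gives $V^S=-\sum_{\ell\notin S}b_\ell V^\ell$. In particular, $V^\ell\neq0$ for some $\ell\notin S$. Using Cauchy--Schwarz in the first and last steps,
\begin{align*}
\|X+V\|_{2,1}
&\ge\sum_{j\in S}\langle X^j+V^j,Z^j\rangle+\sum_{\ell\notin S}\|V^\ell\|_2\\
&=\|X\|_{2,1}+\sum_{\ell\notin S}\big(\|V^\ell\|_2-\langle V^\ell,b_\ell^*Z\rangle\big)\\
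&>\|X\|_{2,1}.
\end{align*}
Hence $X$ is the unique minimizer.
\end{IEEEproof}

\section{Average Case Analysis}
\label{sec:avg}

Let $G$ be a $k\times L$ matrix whose rows are independent standard Gaussian vectors of $\R^d$. Write the rows in polar form,
\[
G^j=\sqrt{s_j}\,Z^j,\qquad s_j=\|G^j\|_2^2,\qquad \E s_j=d .
\]
By rotation invariance, each $Z^j$ is uniform on the unit sphere, and $s_1,\dots,s_k,Z^1,\dots,Z^k$ are independent. Normalizing the rows of \eqref{eq:model} removes $\Sigma$. Therefore, in each of the four models, the matrix in Proposition~\ref{prop:cond} is distributed as this $Z$.

The key step shows that $\sqrt d\,Z$ may be replaced by $G$ at no cost.

\begin{lemma}\label{lem:main}
For every linear map $T$ from the $k\times L$ matrices to $\C^m$,
\begin{equation}\label{eq:compare}
\E\exp\big(d\,\|T(Z)\|_2^2\big)\le\E\exp\big(\|T(G)\|_2^2\big).
\end{equation}
\end{lemma}

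\begin{IEEEproof}
Write $T(Z)=v_1+\dots+v_k$, where $v_j$ is a linear function of the row $Z^j$ alone. For $t_1,\dots,t_k\ge0$ let
\[
F(t_1,\dots,t_k)=\E\exp\Big(\Big\|\sum_{j}\sqrt{t_j}\,v_j\Big\|_2^2\Big).
\]
Then \eqref{eq:compare} reads $F(d,\dots,d)\le\E F(s_1,\dots,s_k)$.

Fix $j$ and put $x=\sum_{i\ne j}\sqrt{t_i}\,v_i$. The pairs $(x,v_j)$ and $(x,-v_j)$ have the same distribution. Expanding the square and averaging over the two signs,
\begin{equation}\label{eq:cosh}
F=\E\Big[e^{\|x\|_2^2+t_j\|v_j\|_2^2}\,
\cosh\big(2\sqrt{t_j}\,\langle x,v_j\rangle\big)\Big].
\end{equation}
Only even powers occur in $\cosh$, so the bracket is a power series in $t_j$ with nonnegative coefficients. Thus $F$ is convex in each variable separately. The $s_j$ are independent with mean $d$, and Jensen's inequality, applied to one of them at a time, gives the claim.
\end{IEEEproof}

The tail bounds of \cite[Theorem 4.2 and Corollary 4.3]{ER10} now follow from the Gaussian integral
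\begin{equation}\label{eq:chi}
\E e^{\lambda Q/2}=(1-\lambda)^{-m/2},\qquad Q\sim\chi^2(m),\quad 0\le\lambda<1 .
\end{equation}

\begin{Theorem}\label{thm:tail}
For every unit vector $b\in\C^k$ and every $u>1$,
\[
\P\big(\|b^*Z\|_2\ge u\big)\le\exp\Big(-\frac d2\big(u^2-\log(u^2)-1\big)\Big).
\]
\end{Theorem}

\begin{IEEEproof}
If $G$ is complex, then $b^*G$ is distributed as a row of $G$, so $\|b^*G\|_2^2$ is a $\chi^2(d)$ variable. If $G$ is real, write $b=p+iq$ with $p,q\in\R^k$. Then $\|b^*G\|_2^2=\|p^*G\|_2^2+\|q^*G\|_2^2$ is a convex combination of two possibly dependent $\chi^2(d)$ variables, with weights $\|p\|_2^2$ and $\|q\|_2^2$.

In both cases we apply Markov's inequality, then Lemma~\ref{lem:main} with $T(M)=\sqrt{\lambda/2}\,b^*M$, and then \eqref{eq:chi} with the convexity of the exponential:
\begin{align*}
\P\big(\|b^*Z\|_2\ge u\big)
&\le e^{-\lambda du^2/2}\,\E e^{\lambda d\|b^*Z\|_2^2/2}\\
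&\le e^{-\lambda du^2/2}\,\E e^{\lambda\|b^*G\|_2^2/2}\\
&\le e^{-\lambda du^2/2}(1-\lambda)^{-d/2}.
\end{align*}
Now take $\lambda=1-u^{-2}$.
\end{IEEEproof}

We arrive at the main result, \cite[Theorem 4.4]{ER10}.

\begin{Theorem}[Eldar and Rauhut]\label{thm:main}
Let $0<\alpha<1$ and suppose that
\[
\|A_S^\dagger a_\ell\|_2\le\alpha\quad\text{for all }\ell\notin S .
\]
Let $X$ be supported on $S$ and follow any of the four models \eqref{eq:model}. Then \eqref{eq:prog} recovers $X$ with probability at least
\[
1-(N-k)\exp\Big(-\frac d2\big(\alpha^{-2}-\log(\alpha^{-2})-1\big)\Big),
\]
where $d=L$ in the real models and $d=2L$ in the complex models.
\end{Theorem}

\begin{IEEEproof}
By Proposition~\ref{prop:cond}, recovery can fail only if $\|b_\ell^*Z\|_2\ge1$ for some $\ell\notin S$. In that case $b_\ell\neq0$, and the unit vector $b=b_\ell/\|b_\ell\|_2$ satisfies $\|b^*Z\|_2\ge1/\alpha$. Apply Theorem~\ref{thm:tail} with $u=1/\alpha$, and sum over the at most $N-k$ indices with $b_\ell\ne0$.
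\end{IEEEproof}

This completes the proof of the main theorem. Eldar and Rauhut also give a second guarantee, whose probability does not involve $N$. They prove it by a separate argument, based on Gaussian concentration and on an estimate for the largest singular value of a Gaussian matrix. Another choice of $T$ in Lemma~\ref{lem:main} gives the following stronger statement without either tool.

\begin{Theorem}\label{thm:second}
Let $X$ be supported on $S$ and follow one of the two real models. If
\[
\|A_S^\dagger a_\ell\|_2<\frac1{3+2\sqrt{k/L}}\quad\text{for all }\ell\notin S,
\]
then \eqref{eq:prog} recovers $X$ with probability at least $1-e^{-L}$.
\end{Theorem}

\begin{IEEEproof}
See Appendix~\ref{sec:second}.
\end{IEEEproof}

In \cite[Theorem 4.5]{ER10} the threshold carries an additional factor $A_L/\sqrt L\le1$, where $A_L$ is the mean length of a standard Gaussian vector of $\R^L$. The failure bound there is $e^{-L/8}+ke^{-A_L^2/8}$.

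\section{Comparison with Other Proofs}
\label{sec:compare}

The division into a recovery condition, a tail bound and a union bound is that of \cite{ER10}. The routes below differ from ours in how they reach Theorem~\ref{thm:tail}.

\subsection{Moment Inequalities}

The proof in \cite{ER10} expands the exponential in a series and bounds each moment by the inequality of \cite{KK01}. It then sums the resulting ratios of Gamma functions as a binomial series. The cited inequality in turn depends on the convexity of $t\mapsto\E f(x+\sqrt t\,Z^1)$ for $f=\|\cdot\|_2^p$. Baernstein and Culverhouse \cite{BC02} show that this convexity characterizes bisubharmonic functions $f$. The recent account \cite{JTT25} obtains it by two applications of the divergence theorem.

The closest argument to ours is that of Pinelis \cite[Lemma~1]{Pi16}. He also averages over a sign, and then appeals to two lemmas on even functions $h$ with a convex second derivative. Moreover, after inserting random signs and conditioning on the directions, \eqref{eq:compare} is the case $h(r)=e^{r^2}$ of \cite[Theorem 2.3]{Pi94}.

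These results cover far more functions than recovery requires. Markov's inequality calls for the exponential only, and for it the identity \eqref{eq:cosh} replaces the general theory. For real coefficients, the longer arguments of \cite{NT18,Pi16} give more than Theorem~\ref{thm:tail}, namely a bound by a constant times the exact $\chi^2$ tail.

\subsection{Sub-Gaussian Estimates}

Another route can be assembled from standard tools. One first proves that a uniform unit vector is sub-Gaussian with the optimal constant, which is usually done by comparing it with a Gaussian vector in polar form. One then linearizes the squared norm with an auxiliary Gaussian vector, as in \cite{HKZ12}, exchanges the two expectations, and ends with \eqref{eq:chi}. The first of these steps is already a comparison of the same kind as Lemma~\ref{lem:main}. We make the comparison on the squared norm itself, so the sub-Gaussian bound and the linearization both drop out.

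\subsection{Direct Control of the Row Lengths}

Two more obvious approaches do not give the full theorem. Jensen's inequality in the lengths $\sqrt{s_j}$ needs no symmetry, but it yields \eqref{eq:compare} only with $(\E\sqrt{s_1})^2<d$ in place of $d$. For $d=1$ this loses a factor $2/\pi$ in the leading term of the exponent. Alternatively, one may bound the lengths from below by concentration of measure. This adds a term to the failure probability that does not vanish as $\alpha\to0$, as in the bounds of \cite{HB12}. Convexity in the \emph{squared} lengths avoids both losses.

\section{Conclusion}

We proved the average-case guarantee of Eldar and Rauhut for $\ell_{2,1}$-minimization from first principles, with its original exponent. The argument rests on one fact: giving every row of a Gaussian matrix its root mean square length cannot increase the exponential moment of a positive semidefinite quadratic form. This fact follows from the series of the hyperbolic cosine and Jensen's inequality, and it yields both $\ell_{2,1}$ average-case theorems of \cite{ER10}.

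\appendices

\section{Proof of Theorem~\ref{thm:second}}
\label{sec:second}

Put $K=3+2\sqrt{k/L}$. Since $\|b_\ell^*Z\|_2\le\|b_\ell\|_2\|Z\|_2$, by Proposition~\ref{prop:cond} it suffices to show that $\P(\|Z\|_2>K)\le e^{-L}$. We use a standard net argument.

Let $\mathcal N$ be a maximal set of unit vectors of $\R^L$ with mutual distances greater than $1/2$. The balls of radius $1/4$ around its points are disjoint and lie in a ball of radius $5/4$, so $|\mathcal N|\le5^L$. Let $v\in\R^L$ be a unit right singular vector of $Z$ for the largest singular value. By maximality some $h\in\mathcal N$ has $\|h-v\|_2\le1/2$, that is, $\langle h,v\rangle\ge7/8$. Hence $\|Zh\|_2\ge\frac78\|Z\|_2$. If $\|Z\|_2>K$, it follows that
\[
L\|Zh\|_2^2\ge\tfrac{49}{64}\big(3\sqrt L+2\sqrt k\big)^2\ge\tfrac34(9L+4k).
\]

For each fixed $h\in\mathcal N$ the variable $\|Gh\|_2^2$ is $\chi^2(k)$. Lemma~\ref{lem:main} with $T(M)=\sqrt{2/5}\,Mh$, and \eqref{eq:chi} with $\lambda=4/5$, give
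\[
\E\exp\big(\tfrac25L\|Zh\|_2^2\big)\le5^{k/2}.
\]
By Markov's inequality and a union bound over $\mathcal N$,
\[
\P(\|Z\|_2>K)\le5^{L+k/2}\,e^{-2.7L-1.2k}\le e^{-L},
\]
where the last step uses $\log5<1.7$.

\begin{thebibliography}{99}

\bibitem{BC02}
A.~Baernstein II and R.~C. Culverhouse.
Majorization of sequences, sharp vector Khinchin inequalities, and bisubharmonic functions.
{\em Studia Math.}, 152(3):231--248, 2002.

\bibitem{BKR11}
P.~T. Boufounos, G.~Kutyniok, and H.~Rauhut.
Sparse recovery from combined fusion frame measurements.
{\em IEEE Trans. Inform. Theory}, 57(6):3864--3876, 2011.

\bibitem{CRT06}
E.~J. Cand\`es, J.~Romberg, and T.~Tao.
Robust uncertainty principles: Exact signal reconstruction from highly incomplete frequency information.
{\em IEEE Trans. Inform. Theory}, 52(2):489--509, 2006.

\bibitem{CH06}
J.~Chen and X.~Huo.
Theoretical results on sparse representations of multiple-measurement vectors.
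{\em IEEE Trans. Signal Process.}, 54(12):4634--4643, 2006.

\bibitem{Do06}
D.~L. Donoho.
Compressed sensing.
{\em IEEE Trans. Inform. Theory}, 52(4):1289--1306, 2006.

\bibitem{Ea70}
M.~L. Eaton.
A note on symmetric Bernoulli random variables.
{\em Ann. Math. Statist.}, 41:1223--1226, 1970.

\bibitem{ER10}
Y.~C. Eldar and H.~Rauhut.
Average case analysis of multichannel sparse recovery using convex relaxation.
{\em IEEE Trans. Inform. Theory}, 56(1):505--519, 2010. arXiv:0904.0494.

\bibitem{Fu04}
J.~J. Fuchs.
On sparse representations in arbitrary redundant bases.
{\em IEEE Trans. Inform. Theory}, 50(6):1341--1344, 2004.

\bibitem{GRSV08}
R.~Gribonval, H.~Rauhut, K.~Schnass, and P.~Vandergheynst.
Atoms of all channels, unite! Average case analysis of multi-channel sparse recovery using greedy algorithms.
{\em J. Fourier Anal. Appl.}, 14(5):655--687, 2008.

\bibitem{HB12}
R.~Heckel and H.~B\"olcskei.
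Joint sparsity with different measurement matrices.
arXiv:1210.2272, 2012.

\bibitem{HKZ12}
D.~Hsu, S.~M. Kakade, and T.~Zhang.
A tail inequality for quadratic forms of subgaussian random vectors.
{\em Electron. Commun. Probab.}, 17, 2012. arXiv:1110.2842.

\bibitem{JTT25}
J.~Jakimiuk, C.~Tang, and T.~Tkocz.
Khinchin inequalities for uniforms on spheres with a deficit.
arXiv:2506.22040, 2025.

\bibitem{KK01}
H.~K\"onig and S.~Kwapie\'n.
Best Khintchine type inequalities for sums of independent, rotationally invariant random vectors.
{\em Positivity}, 5(2):115--152, 2001.

\bibitem{KR20}
H.~K\"onig and M.~Rudelson.
On the volume of non-central sections of a cube.
{\em Adv. Math.}, 360, 2020. arXiv:1908.09358.

\bibitem{NT18}
P.~Nayar and T.~Tkocz.
A multidimensional analogue of the Rademacher--Gaussian tail comparison.
{\em Proc. Amer. Math. Soc.}, 146(1):413--419, 2018.

\bibitem{Pi94}
I.~Pinelis.
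Extremal probabilistic problems and Hotelling's $T^2$ test under a symmetry condition.
{\em Ann. Statist.}, 22:357--368, 1994.

\bibitem{Pi16}
I.~Pinelis.
On a multidimensional spherically invariant extension of the Rademacher--Gaussian comparison.
arXiv:1603.04841, 2016.

\bibitem{Tr05}
J.~A. Tropp.
Recovery of short, complex linear combinations via $\ell_1$ minimization.
{\em IEEE Trans. Inform. Theory}, 51(4):1568--1570, 2005.

\bibitem{Tr06}
J.~A. Tropp.
Algorithms for simultaneous sparse approximation. Part II: Convex relaxation.
{\em Signal Processing}, 86(3):589--602, 2006.

\bibitem{Tr08}
J.~A. Tropp.
On the conditioning of random subdictionaries.
{\em Appl. Comput. Harmon. Anal.}, 25(1):1--24, 2008.

\end{thebibliography}

\end{document}
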